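\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1: }}
\newcommand{\Opt}{{\tt Opt}}
\newcommand{\TMIS}{{\rm Time(MIS)}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Distributed Scheduling on Tree Networks without Tree-Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several tree-networks are given on one vertex set. Each of a number of processors can access some of them and earns a profit if its pair of vertices is connected in one. Paths placed on the same network must be edge-disjoint. Chakaravarthy, Roy and Sabharwal gave a distributed $(7+\epsilon)$-approximation for the maximum profit, based on a recursively built tree-decomposition and a multi-stage primal-dual scheme.

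We give a short, self-contained proof of their theorem. The tree-decomposition is replaced by one number per path: delete the edges of the path and count the vertices outside the two largest components. The primal-dual scheme is replaced by a known weight-subtraction procedure. The resulting algorithm has a better round bound, and one more paragraph of analysis lowers its ratio to $(6+\epsilon)$.
\end{abstract}

\section{Introduction}

In the {\em throughput maximization problem}, $m$ processors compete for the edges of $r$ networks, all defined on the same $n$ vertices. A processor wants a path between two given vertices in any one of the networks it can access, and it has a profit for obtaining one. We study the {\em unit height case}, in which an edge can serve only one path. The aim is to maximize the total profit in polylogarithmically many communication rounds, when only processors that share a network can talk to each other.

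\head{Line-Networks}
When the networks are identical paths, this is a problem of scheduling intervals on machines. Bar-Noy et al.~\cite{BarNoy} and Berman and DasGupta~\cite{BD} found sequential $2$-approximations. Panconesi and Sozio~\cite{PS} obtained a distributed $(20+\epsilon)$-approximation by grouping the intervals according to length and treating short intervals first.

\head{Tree-Networks}
On trees, a sequential $3$-approximation is implicit in the work of Lewin-Eytan et al.~\cite{LE} (see \cite[Appendix A]{CRS}). The main theorem of Chakaravarthy, Roy and Sabharwal \cite[Theorem 5.3]{CRS} is a distributed $(7+\epsilon)$-approximation that takes
\[
O\big(\TMIS\cdot\log n\cdot\log(1/\epsilon)\cdot\log(p_{\max}/p_{\min})\big)
\]
rounds. Here $p_{\max}$ and $p_{\min}$ are the extreme profits, and $\TMIS$ is the number of rounds needed to find a maximal independent set (MIS) in a graph with at most $mr$ vertices, for instance by Luby's algorithm~\cite{Luby}. Logarithms are to base $2$, and inside $O(\cdot)$ each is taken to be at least $1$. We know of no other proof of this theorem.

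\head{Our Contributions}
We prove the theorem from first principles, with a sum in place of the last product.
\begin{quote}
{\bf Main result}: For every $\epsilon>0$, the unit height problem on tree-networks has a distributed $(7+\epsilon)$-approximation algorithm that takes
$O(\TMIS\cdot\log n\cdot(\log(1/\epsilon)+\log(p_{\max}/p_{\min})))$ rounds.
\end{quote}
The algorithm is deterministic apart from its MIS calls, uses short messages and polynomial local computation, and need not know $p_{\max}$ or $p_{\min}$. Section~\ref{sec:better}, which the main proof does not use, shows that its ratio is in fact at most $(6+\epsilon)$.

\head{Proof Techniques and Discussion}
The central object of \cite{CRS} is a {\em layered decomposition}. It divides the paths of a tree into $O(\log n)$ layers and marks six edges on each path, so that any overlapping path of the same or a later layer uses a marked edge. In \cite{CRS} it is extracted from an auxiliary tree of logarithmic depth whose components have at most two neighbors. That tree is built by a three-case recursion on balancers and junctions.

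Our new ingredient is a formula for the layer. We define the {\em size} of a path to be the number of vertices outside the two largest components left by deleting its edges, and we group paths by size in powers of two. The marked edges are those at the two vertices carrying the largest components and at one weighted median. One inequality shows that this works (Section~\ref{sec:layers}). On a line, the layers are the length classes of \cite{PS}.

The rest of the argument adapts known ideas, which we prove in full. Subtracting weights and then selecting greedily in reverse order goes back to \cite{BarNoy,BD}. Lemma~\ref{lem:ratio} is a variant of the analysis of this method by Akcoglu et al.~\cite{AADK}, in terms of independent sets among later neighbors. From Bar-Yehuda et al.~\cite{BCGS} we take the idea of running MIS on the vertices whose residual weight class is locally highest, and the waiting rule for the reverse pass. With these, we need neither the linear program of \cite{CRS} nor its nested epochs, stages and steps.

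\section{Unit Height Tree Networks: Problem Definition}

The input has $r$ trees, called {\em networks}, on a common set of $n$ vertices, and $m$ processors. Each processor can access a subset of the networks and owns one {\em demand}, which is a pair of distinct vertices with a positive profit. (A demand whose end-points coincide can be accepted outright.)

A {\em demand instance} $d$ consists of a demand and a network accessible to its owner. It inherits the profit $p(d)$ of the demand, and we identify it with the path joining the two vertices in that network. Two instances {\em overlap} if they lie in the same network and share an edge. Two distinct instances {\em conflict} if they overlap or belong to the same demand. The feasible solutions are the independent sets of this {\em conflict graph}, and $\Opt$ denotes one of maximum profit.

Computation proceeds in synchronous rounds. Two processors are {\em neighbors}, and may exchange messages, if they can access a common network. A processor knows $\epsilon$, its demand, its networks, and which processors share each of them. Conflicting instances have equal or neighboring owners. As in \cite{CRS}, we use a black box that finds an MIS of an induced subgraph of the conflict graph in $\TMIS$ rounds.

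{\it Notation: }$N[d]$ consists of $d$ and the instances conflicting with it. For a function $g$ and a set $X$, we write $g(X)=\sum_{d\in X}g(d)$.

\section{The Two-phase Framework}
\label{sec:framework}

Suppose that every instance $d$ has been given an integer {\em layer} $\ell(d)$, and fix $0<\eta<1$. Each instance carries a {\em residual} $w(d)$, initially $p(d)$. It is {\em live} as long as $w(d)>\eta\, p(d)$.

{\it First Phase: }We repeat the following {\em step} until nothing is live. {\em Pick} a nonempty independent set $I$ of live instances, subject to the
\begin{center}
{\em layer rule}: no member of $I$ conflicts with a live instance of smaller layer.
\end{center}
For $d\in I$, let $\delta(d)$ be its current residual. We say that $d$ {\em charges} every member of $N[d]$ that is live at the start of the step, itself included. Each such charge lowers the residual of its recipient by $\delta(d)$. Since $I$ is independent, the residual of a picked instance becomes exactly $0$, and it is never charged or picked again.

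{\it Second Phase: }Starting from $S=\emptyset$, scan the picked instances from the last step to the first. Add each one to $S$ unless it conflicts with a member of $S$. The output $S$ is feasible.

\begin{lemma}
\label{lem:ratio}
Suppose that, for every $d$, each independent subset of $\{f\in N[d]:\ell(f)\geq\ell(d)\}$ has at most $k$ members. Then $(1-\eta)\,p(\Opt)\leq k\, p(S)$.
\end{lemma}
\proof
Let $R$ be the set of picked instances, and let $c(f)$ be the total amount charged to $f$. At the end nothing is live, so $c(f)\geq(1-\eta)p(f)$ for every $f$. For $f\in R$ we have $c(f)=p(f)$.

By the layer rule, each $d\in R$ charges at most $k$ members of $\Opt$. It also charges at least one member of $S$. Indeed, either $d\in S$, or $d$ conflicts with a member of $S$ that was picked later and so was live when $d$ was picked. Hence
\[
(1-\eta)\,p(\Opt)\;\leq\; c(\Opt)\;\leq\; k\,\delta(R)\;\leq\; k\,c(S)\;=\;k\,p(S). \tag*{$\Box$}
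\]

\section{Layered Decompositions}
\label{sec:layers}

Let $d$ be a path with at least one edge in a network $T$. Deleting the edges of $d$ splits $T$ into components, one for each vertex of $d$. We call them the {\em pieces} of $d$ and regard them as vertex sets. Define the {\em size} and the {\em layer} of $d$ by
\[
\mu(d)=\mbox{number of vertices outside the two largest pieces of $d$},
\qquad
\ell(d)=\floor{\log(\mu(d)+1)}.
\]
As $0\leq\mu(d)\leq n-2$, there are at most $1+\log n$ layers. If $\ell(f)\geq\ell(d)$, then $\mu(d)+1<2(\mu(f)+1)$. Sizes are integers, so
\begin{equation}
\label{eq:half}
\ell(f)\geq\ell(d)\quad\Longrightarrow\quad\mu(f)\geq\mu(d)/2.
\end{equation}

Write $d=v_0v_1\cdots v_q$, and let $W_h$ be its piece at $v_h$. Let $x$ and $y$ be the vertices of $d$ carrying the two largest pieces, with ties broken arbitrarily. Since $T$ is a tree, a path that overlaps $d$ meets it in a subpath $v_i\cdots v_j$ with $i<j$.

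\begin{lemma}
\label{lem:size}
If a path $f$ meets $d$ in $v_i\cdots v_j$, where $i<j$, then $\mu(f)<|W_i|+\cdots+|W_j|$.
\end{lemma}
\proof
For $h<i$, the path $f$ avoids $v_h$ and therefore all of $W_h$. So every vertex of $W_0,\ldots,W_{i-1}$ can reach $v_i$ without using an edge of $f$; that is, it lies in the piece of $f$ at $v_i$. Likewise, $W_{j+1},\ldots,W_q$ lie in the piece of $f$ at $v_j$. Every vertex outside these two pieces of $f$ thus belongs to $(W_i\cup\cdots\cup W_j)\setminus\{v_i,v_j\}$, and there are at least $\mu(f)$ such vertices.
\qed

\begin{lemma}
\label{lem:six}
The path $d$ has a set of at most six edges such that every path $f$ that overlaps $d$ and has $\ell(f)\geq\ell(d)$ uses one of them.
\end{lemma}
\proof
Give $x$ and $y$ weight $0$, and give every other $v_h$ weight $|W_h|$. The total weight is $\mu(d)$. Let $z$ be the first vertex of $d$ at which the running total reaches $\mu(d)/2$. The vertices before $z$ weigh at most $\mu(d)/2$ in all, and so do those after $z$. Take the edges of $d$ incident to $x$, $y$ or $z$.

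If $f$ uses none of these edges, then the subpath in which it meets $d$ avoids $x$ and $y$ and lies strictly on one side of $z$. Lemma~\ref{lem:size} gives $\mu(f)<\mu(d)/2$, contradicting (\ref{eq:half}).
\qed

\section{Distributed Algorithm}
\label{sec:algorithm}

We run the framework with the layers of Section~\ref{sec:layers} and with $\eta=\epsilon/(7+\epsilon)$. To choose the sets $I$, give each live instance the {\em key}
\[
\kappa(d)=\big(\ell(d),\,-\floor{\log w(d)}\big),
\]
and compare keys lexicographically. In each step, $I$ is an MIS among the live instances that conflict with no live instance of smaller key. This choice obeys the layer rule. Figure~\ref{fig:alg} shows the whole algorithm.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\begin{tabbing}
xx\=xx\=xx\=\kill
{\bf Begin}\\
\> For every instance $d$, compute $\ell(d)$ and set $w(d)=p(d)$.\\
\> // First phase\\
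\> While some instance is live\\
\>\> Let $U$ be the live instances that conflict with no live instance of smaller key.\\
\>\> Pick a maximal independent subset $I$ of $U$.\\
\>\> Simultaneously for all $d\in I$, subtract $w(d)$ from each live residual in $N[d]$.\\
\> // Second phase\\
\> Scan the picked instances in reverse, keeping those that conflict with none kept.\\
{\bf End}
\end{tabbing}
\end{minipage}}
\caption{The algorithm.}
\label{fig:alg}
\end{figure}

\begin{lemma}
\label{lem:steps}
The first phase ends after $L\leq(1+\log n)\big(2+\log\frac{p_{\max}}{\eta\, p_{\min}}\big)$ steps.
\end{lemma}
\proof
Live residuals lie in $(\eta\, p_{\min},p_{\max}]$, so the stated product bounds the number of possible keys. The key of an instance never decreases. It therefore suffices to show that each step eliminates the smallest key present.

Let $d$ have this key. Then $d\in U$, and by maximality $N[d]$ contains some $f\in I$. Since $f\in U$, we have $\kappa(f)\leq\kappa(d)$, and so the two keys are equal. Thus $w(d)$ and $w(f)$ lie in the same range $[2^t,2^{t+1})$, and the charge from $f$ takes $w(d)$ below $2^t$. After the step, $d$ either has a larger key or is not live.
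\qed

Now consider an independent subset of $\{f\in N[d]:\ell(f)\geq\ell(d)\}$. At most one of its members belongs to the demand of $d$. The others overlap $d$ and are pairwise edge-disjoint, so by Lemma~\ref{lem:six} there are at most six of them. Lemma~\ref{lem:ratio} applies with $k=7$ and gives the ratio $7/(1-\eta)=7+\epsilon$. The implementation below carries out both phases in $O(L\cdot\TMIS)$ rounds. This proves the main result.

\begin{theorem}
\label{thm:main}
For every $\epsilon>0$, unit height throughput maximization on tree-networks admits a distributed algorithm with approximation ratio $(7+\epsilon)$ and
\[
O\big(\TMIS\cdot\log n\cdot(\log(1/\epsilon)+\log(p_{\max}/p_{\min}))\big)
\]
communication rounds. In particular, it meets the bound of \cite[Theorem 5.3]{CRS}.
\end{theorem}

\head{Distributed Implementation}
First, every processor sends its demand to its neighbors. A processor $P$ then knows all instances on its own networks, including all that conflict with its own, and it computes their layers. It keeps track of their residuals as follows. After each MIS call, the owner of each $d\in I$ announces $d$ and $\delta(d)$ to its neighbors. If $d$ charges an instance $f$ on a network $T$ of $P$, then $d$ lies in $T$ or has the same owner as $f$. In both cases the owner of $d$ can access $T$, so $P$ learns of the charge. Hence $P$ can always tell which of its instances are in $U$.

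The second phase needs no global starting signal. We end every step with one extra round. In it, a picked instance $d$ is {\em settled} if nothing in $N[d]$ is live and all members of $N[d]$ picked after $d$ were settled in earlier steps. It joins $S$ exactly when none of those members has joined, and its owner announces the outcome. This yields the same set as the reverse scan. By induction on $i$, an instance picked in step $L-i$ is settled by step $L+i$. A processor stops when none of its instances is live or waiting to be settled. So all processors stop within $2L$ steps, each of $\TMIS+O(1)$ rounds.

The instances of one processor conflict pairwise, so it picks at most one and settles at most one in any step. Each $\delta(d)$ lies in $(0,p_{\max}]$ and is obtained from profits by subtractions alone, so it needs no more binary precision than the profits. Thus a message outside the MIS black box is, up to a constant factor, no longer than the description of one demand instance. All local computation is polynomial.

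\head{Remark}
Lemma~\ref{lem:six} supplies a layered decomposition with the same parameters as \cite[Lemma 4.3]{CRS}. It can therefore also replace the tree-decompositions in that paper's algorithm for demands of arbitrary height, which we do not treat here.

\section{An Improved Ratio}
\label{sec:better}

Lemma~\ref{lem:ratio} needs only a bound on the number of edge-disjoint paths. Counting these directly saves one over Lemma~\ref{lem:six}. We keep the notation of Section~\ref{sec:layers}.

\begin{lemma}
\label{lem:five}
A family of pairwise edge-disjoint paths, each overlapping $d$ and of layer at least $\ell(d)$, has at most five members.
\end{lemma}
\proof
At most four members pass through $x$ or $y$, since each of these uses an edge of $d$ at that vertex. Suppose that two members $f$ and $g$ avoid both $x$ and $y$. Say $f$ meets $d$ in $v_i\cdots v_j$, and $g$ meets $d$ further along, starting at $v_j$ or later.

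Call the components left by deleting the {\em vertices} of $d$ its {\em branches}. A branch is attached to $d$ by a single edge, so at most one of $f$ and $g$ enters it. Let $A(f)$ be the union of the pieces $W_h$ with $i<h<j$ and of those branches at $v_i$ or $v_j$ that $f$ enters. Every other vertex can reach $v_i$ or $v_j$ without using an edge of $f$, so $|A(f)|\geq\mu(f)$. Define $A(g)$ in the same way.

The sets $A(f)$, $A(g)$ and $\{v_j\}$ are pairwise disjoint, and they avoid the pieces at $x$ and $y$. Hence $\mu(d)\geq\mu(f)+\mu(g)+1$. By (\ref{eq:half}) the right side is at least $\mu(d)+1$, a contradiction.
\qed

Lemma~\ref{lem:ratio} now applies with $k=6$, and $6/(1-\eta)\leq 6+\epsilon$. We obtain the following.

\begin{theorem}
The algorithm of Theorem~\ref{thm:main} has approximation ratio at most $(6+\epsilon)$.
\end{theorem}

\end{document}
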